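# The linear relations among renormalized curvature integrals on Poincaré–Einstein manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albin showed that every scalar Riemannian invariant has a renormalized integral on an even-dimensional Poincaré–Einstein manifold, and that the Pfaffian integrates to a multiple of the Euler characteristic. We prove the converse, in every even dimension $n\ge4$ and for invariants of every order: modulo the Einstein equation and natural divergences, only multiples of the Pfaffian have a topological renormalized integral. This determines all linear relations among renormalized curvature integrals. For integrands of order at most $n$, we then classify the renormalized integrals in dimension $n$, and Albin's residues in dimension $n+1$, by scalar conformal invariants modulo divergences. Finally, we prove the conjecture of Boulanger and Rovere that conformal gravity with an Einstein sector is unique in every even dimension.

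## 1. Introduction

Throughout, $n\ge4$ is even and $N\in\{n,n+1\}$. A metric in dimension $N$ is called *Einstein* if $\mathrm{Ric}=-(N-1)g$. It is *Poincaré–Einstein* (PE) if it is also $C^2$ conformally compact with smooth conformal infinity.

A *natural tensor* is a real linear combination of contractions of $g$ and the tensors $\nabla^j\mathrm{Rm}$. It need not be homogeneous, and the volume form is not allowed. The factor $\nabla^j\mathrm{Rm}$ has *order* $j+2$, and orders add. We write $W$ for the Weyl tensor, $\Delta=\nabla^a\nabla_a$, and $\owedge$ for the Kulkarni–Nomizu product.

For natural scalars, write $P\sim P'$ if there is a natural vector field $\xi$ with $P-P'=\operatorname{div}\xi$ at all Einstein metrics. Let $\mathcal H_N$ be the space of $\sim$-classes in dimension $N$ that have a representative of order at most $n$.

A *conformal invariant* is a natural scalar $I$ in dimension $n$ with $I(u^2g)=u^{-n}I(g)$. Its integral over a PE $n$-manifold converges. Let $\mathcal C_n$ be the space of conformal invariants modulo those that are natural divergences at **all** metrics.

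### Known results

Let $(X,g)$ be PE and let $x$ be a special defining function. Albin [A] proved the following about $\int_{x>\varepsilon}P\,dv$. In dimension $n$, its constant term ${}^R\!\!\int P$ is independent of $x$, and
$$ {}^R\!\!\int \mathrm{Pf}=(2\pi)^{n/2}\chi(X).\tag{1}$$
In dimension $n+1$, the coefficient $\operatorname{Res}P$ of $\log(1/\varepsilon)$ is independent of $x$.

Extending Anderson's four-dimensional formula, Chang, Qing and Yang [CQY] expressed the renormalized volume $\hat V={}^R\!\!\int1$ through $\chi(X)$ and the integral of a conformal invariant.

The strongest results I know are those of Case, Khaitan, Lin, Tyrrell and Yuan [C1], extended to submanifolds in [C2]. They show that natural divergences have renormalized integral zero. For the class of "straightenable" $P$ of order at most $n$, they write ${}^R\!\!\int P$ as the integral of an explicit conformal invariant. They also show that the Chang–Qing–Yang integrand is not unique for $n\ge8$, because some conformal invariants are divergences. These works construct relations among renormalized integrals, but do not determine whether there are others.

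A conformally invariant action for which Einstein metrics are critical is known to be unique for $n=4$, $n=6$ [LPP] and $n=8$ [BR]. Boulanger and Rovere [BR] conjecture uniqueness for all even $n$. It is conjectured in [AABOR] that such an action always reproduces the renormalized Einstein action.

### New results

**Theorem A.** *Let $P$ be a natural scalar of any order in dimension $n$. The following are equivalent.*

1. *${}^R\!\!\int P$ takes the same value at all PE metrics on the ball.*
2. *$P\sim c\,\mathrm{Pf}$ for a constant $c$.*
3. *${}^R\!\!\int P$ is a fixed multiple of $\chi(X)$ on all PE $n$-manifolds.*

*In particular, ${}^R\!\!\int P$ vanishes on all PE $n$-manifolds if and only if $P\sim0$.*

The proof uses only small deformations of the hyperbolic metric.

**Theorem B.** *The map $\mathbb R\oplus\mathcal C_n\to\mathcal H_n$, $(c,I)\mapsto c\,\mathrm{Pf}+I$, is an isomorphism. For every $P$ of order at most $n$ there are a unique constant $c$ and a conformal invariant $I$, unique modulo natural divergences, such that*
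$$ {}^R\!\!\int P=c\,(2\pi)^{n/2}\chi(X)+\int_XI\,dv$$
*on all PE $n$-manifolds.*

Thus divergences are the only ambiguity in the Chang–Qing–Yang integrand. The order bound is sharp: by Theorem A, such a formula forces $P\sim c\,\mathrm{Pf}+I$. Existence follows from the construction of [C1] and a triangularity argument. Uniqueness is the main point.

**Theorem C.** *For $P$ of order at most $n$ in dimension $n+1$, there is a unique $(c,I)\in\mathbb R\oplus\mathcal C_n$ such that $\operatorname{Res}P=c\operatorname{Res}1+\int_{\partial X}I$ on all PE $(n+1)$-manifolds. The resulting map $\mathcal H_{n+1}\to\mathbb R\oplus\mathcal C_n$ is an isomorphism. In particular, $\operatorname{Res}P$ vanishes identically if and only if $P\sim0$.*

**Theorem D.** *If the Euler–Lagrange tensor of a natural scalar $P$ in dimension $n$ vanishes at all Einstein metrics, then $P\sim a+c\,\mathrm{Pf}$ for constants $a,c$.*

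*The elements of $\mathcal C_n$ with this property form a line, spanned by the conformal invariant $I_Q$ in Alexakis' decomposition $Q=c'\,\mathrm{Pf}+I_Q+\operatorname{div}\xi$ of Branson's $Q$-curvature. For each nonzero $I$ in this line there is $c\neq0$ such that, on all PE $n$-manifolds,*
$$\int_XI\,dv=c\big((2\pi)^{n/2}\chi(X)-(-1)^{n/2}(n-1)!!\,\hat V\big).$$

This proves the conjecture of [BR] for orientation-independent Lagrangians. It also gives the conjecture of [AABOR], with the renormalized Einstein action understood as a multiple of $\hat V$.

**Method and credit.** We Taylor expand ${}^R\!\!\int P$ at hyperbolic space and recover the leading symbol of $P$ from a pole in the total frequency. That idea comes from physics [MP, R]. Commutative algebra then shows that the pole detects everything except divergences and Lovelock invariants, and a lower-order pole detects the latter. The exceptional role of Lovelock terms is familiar from the classification of four-graviton amplitudes [Ch]. One step in Section 7 is an analogue of the four-dimensional theorem of [AT] on symmetries of the Einstein equation.

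## 2. The module of linearized Weyl jets

We use standard facts on depth, Koszul homology and local cohomology from [BH, §§1.2, 1.6, 3.5]. Local cohomology at the origin is denoted $H^i_{\mathfrak m}$.

Let $V=\mathbb C^N$ with its standard bilinear form. Let $S$ be the polynomial ring in $k\in V$, and let $\mathcal N=\{k\cdot k=0\}$. Put $k\odot v=k\otimes v+v\otimes k$. Let $G(k)$ be the symbol of the linearized Einstein tensor at the flat metric. It is a symmetric endomorphism of $\mathrm{Sym}^2V$ that kills $k\odot V$, and
$$G(k)t=0\iff (k\cdot k)\,t=k\odot\big(tk-\tfrac12(\operatorname{tr}t)k\big).\tag{2}$$
Note also that $\xi$ can be recovered linearly from $k\odot\xi$ after inverting any one component of $k$.

Set $F=S\otimes\mathrm{Sym}^2V$ and consider the graded complex
$$0\to S(-3)\otimes V\xrightarrow{k\odot}F(-2)\xrightarrow{G}F\xrightarrow{T\mapsto Tk}S(1)\otimes V.\tag{3}$$
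The first map is injective, and the complex is exact at $F(-2)$. Indeed, if $Gt=0$, then $t=k\odot\xi$ with $\xi$ rational by (2). This $\xi$ is regular away from $0$, hence polynomial.

The cokernel $\mathcal K$ of the last map is dual to the Euclidean Killing fields. It is $V$ in degree $-1$ and $\bigwedge^2V$ in degree $0$. Let $\mathcal R$ be the kernel of the last map, let $\mathcal B=\operatorname{im}G$, and define
$$\mathcal W=\mathcal R/\mathcal B.$$

Reading $k$ as $\partial$, the space $\mathcal W_m$ is dual to the homogeneous degree-$m$ solutions of the flat linearized Einstein equation, modulo Lie derivatives of the flat metric. By exactness of the Calabi complex [Ca], $\mathcal W_m=0$ for $m<2$, and $h\mapsto\partial^j\dot W(h)$ identifies $\mathcal W_{j+2}^*$ with a space of tensors $\mathsf W_j$. Its elements are symmetric in $j$ derivative indices, are algebraic Weyl tensors in the other four, and satisfy the second Bianchi identity. They are totally trace-free.

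**Lemma 1.**

(a) *$\mathcal W$ is annihilated by $k\cdot k$. On $\mathcal N\setminus0$ it is locally free, with fibre dual to $U_k=\ker G(k)/(k\odot V)$.*

(b) *$\mathcal W$ has depth at least $2$ at the origin. If $i+j\ge2$, then $H^i_{\mathfrak m}(\mathcal W)_j=0$ unless $(i,j)=(2,0)$, in which case it is a quotient of $\bigwedge^2V$.*

*Proof.* (a) If $Tk=0$, then $G(k)\big(T-\frac{\operatorname{tr}T}{N-2}\delta\big)=-\frac12(k\cdot k)T$. This proves the first claim. Away from $0$, $\mathcal R$ is a subbundle with fibre $(k\odot V)^\perp$. So the fibre of $\mathcal W$ is $(k\odot V)^\perp/\operatorname{im}G(k)=U_k^*$. Its dimension is constant on the orbit $\mathcal N\setminus0$, which gives local freeness.

(b) The sequence $0\to\mathcal R\to F\to S(1)\otimes V\to\mathcal K\to0$ shows that $H^2_{\mathfrak m}(\mathcal R)=\mathcal K$, that $H^N_{\mathfrak m}(\mathcal R)$ lies in degrees $\le-N$, and that the other groups vanish. By (3), $\mathcal B$ has a free resolution of length one. Its only local cohomology is therefore $H^{N-1}_{\mathfrak m}$, in degrees $\le3-N$, and $H^N_{\mathfrak m}$, in degrees $\le2-N$. Now use $N\geq4$ and the exact sequence $H^i_{\mathfrak m}(\mathcal R)\to H^i_{\mathfrak m}(\mathcal W)\to H^{i+1}_{\mathfrak m}(\mathcal B)$. ∎

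Suppose $k=(-\omega,ip)\in\mathcal N$ with $\omega\ne0$. Adding a unique element of $k\odot V$ removes the first row of a symmetric tensor. By (2), this gives
$$U_k\cong\{\gamma\in\mathrm{Sym}^2\mathbb C^{N-1}:\operatorname{tr}\gamma=0,\ \gamma p=0\}.\tag{4}$$
In particular, $U_k$ is spanned by tensors $\eta\otimes\eta$ with $\eta\cdot\eta=\eta\cdot k=0$. The corresponding element of $\mathsf W_j$ is $-\frac12k^{\otimes j}\otimes(k\wedge\eta)^{\otimes2}$.

Let $M_d=\mathcal W^{\otimes d}$, with tensor products over $\mathbb C$. This is a module on $\mathcal N^d$. Put
$$K=k_1+\dots+k_d,\qquad Z=\{K=0\}\subset\mathcal N^d.$$
Let $Y\subset\mathcal N^d$ be an irreducible subvariety on which exactly $b$ of the $k_i$ vanish identically. Write $Y=Y'\times0$ with $Y'\subset\mathcal N^a$ and $a=d-b$. At the generic point of $Y$,
$$\operatorname{depth}M_d\ge\operatorname{codim}(Y',\mathcal N^a)+2b.\tag{5}$$
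To see this, take local parameters for $Y'$ in the smooth variety $(\mathcal N\setminus0)^a$, where $M_a$ is locally free. Follow them by a $\mathcal W$-regular sequence of length two in each of the other $b$ factors.

By (5), $M_d$ is torsion-free. So its elements are determined by their *values* at $k_i\in\mathcal N\setminus0$, $\gamma_i\in U_{k_i}$.

Now suppose $\{0\}\ne Y\subset Z$, so that $a\ge2$. If the nonzero $k_i$ are generically not all proportional, then $K$ is a submersion on $\mathcal N^a$ there. Otherwise $\dim Y'\le N+a-3$. In these two cases, respectively, (5) gives
$$\operatorname{depth}M_d\ge N+2b,\qquad\operatorname{depth}M_d\ge a(N-2)-N+3+2b.\tag{6}$$
The second bound is at least $N+1$ if $d\ge3$.

**Lemma 2.** *Let $d\ge3$. Consider the $O(N)$-invariant elements $\sigma\in(M_d)_m$ whose values vanish whenever $K=0$. They all lie in $KM_d$, unless $m=2d\le N$. In that case they form a space of dimension at most one.*

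*Proof.* We may assume $m\ge2d$, since $M_d$ vanishes in lower degrees. Let $Z^0\subset Z$ be the open set where the $k_i$ are all nonzero and not all proportional.

By (6), the depth of $M_d$ is at least $N$ at every prime of $Z$ other than the origin. Hence the components of $K$ form an $M_d$-regular sequence at those primes, and the higher Koszul homology has finite length. At such primes outside $Z^0$, the depth is at least $N+1$. So every associated prime of $M_d/KM_d$ is the origin or lies in $Z^0$.

On $Z^0$, the module $M_d/KM_d$ is a vector bundle over a smooth variety, so the class of $\sigma$ vanishes there. It follows that this class lies in $H^0_{\mathfrak m}(M_d/KM_d)$.

Compare the two spectral sequences for the local hypercohomology of the Koszul complex. Since the higher Koszul homology has finite length, $H^0_{\mathfrak m}(M_d/KM_d)$ is a quotient of the zeroth hypercohomology. Its degree-$m$ part is therefore filtered, equivariantly, by subquotients of the spaces
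$$\textstyle\bigwedge^iV\otimes H^i_{\mathfrak m}(M_d)_{m-i}.$$
By the Künneth formula, $H^i_{\mathfrak m}(M_d)_{m-i}$ is a sum of products $\bigotimes_rH^{i_r}_{\mathfrak m}(\mathcal W)_{j_r}$ with $\sum i_r=i$ and $\sum(i_r+j_r)=m$. By Lemma 1(b), these all vanish if $m>2d$.

If $m=2d$, only a quotient of $\bigwedge^{2d}V\otimes(\bigwedge^2V)^{\otimes d}$ remains. This space is zero if $2d>N$. By Weyl's theorem on orthogonal invariants, it has at most one invariant up to scale. Finally, $(KM_d)_{2d}=0$. ∎

**Lemma 3.** *If $d\ge2$ and $t\in\mathrm{Sym}^2V\otimes M_d$ satisfies $G(K)t=0$, then $t=K\odot\xi$ for a unique $\xi\in V\otimes M_d$.*

*Proof.* The module $M_d$ is torsion-free, and $K\cdot K\not\equiv0$ on $\mathcal N^d$. So (2) gives a unique rational section $\xi$ with $t=K\odot\xi$. It is regular off $Z$. By (5) and (6), the depth of $M_d$ along $Z$ is at least two, so $\xi$ extends across $Z$. ∎

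## 3. Normal forms on Einstein manifolds

A *Weyl contraction of type $(d,m)$* is a partial or complete contraction of $\nabla^{j_1}W\otimes\dots\otimes\nabla^{j_d}W$ and copies of $g$, of order $m$. At Einstein metrics,
$$\Omega:=\mathrm{Rm}+\tfrac12g\owedge g$$
equals $W$, so every natural tensor is there a combination of Weyl contractions. Call $(d',m')$ *later* than $(d,m)$ if $d'\ge d$, $m'\le m$ and the two types differ. Only finitely many types are later than a given one, because $m'\ge2d'$.

Replacing each $\nabla^jW$ by a variable in $\mathsf W_j$ and polarizing gives the *symbol* of a contraction. It is a tensor with entries in $(M_d)_m$, invariant under $O(N)$ and under permutations of the $d$ factors. By Weyl's theorem, symbols span all such invariants.

**Reduction principle.** *A combination of contractions of type $(d,m)$ with zero symbol equals, at Einstein metrics, a combination of contractions of later types.*

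Indeed, by the Ricci and Bianchi identities, $\nabla^jW$ satisfies the linear equations defining $\mathsf W_j$ up to terms of type later than $(1,j+2)$. It therefore differs from its orthogonal projection onto $\mathsf W_j$ by such terms. Substitute these projections into the given combination.

By averaging, an invariant element of $KM_d$ is the symbol of a natural divergence. A contraction with $d=1$ and at most two free indices contains a trace, so its symbol is zero.

For all $d\ge2$ and all $m$, choose complete contractions $P_\alpha$ of type $(d,m)$ in dimension $n$ whose symbols form a basis of
$$(M_d/KM_d)_m^{O(n)\times\mathfrak S_d}.$$
Repeated reduction gives, for every natural scalar $P$,
$$P\sim c_0+\sum c_\alpha P_\alpha,\tag{7}$$
where no $P_\alpha$ has greater order than $P$.

For $d=2$ we may take $|W|^2$ as the only $P_\alpha$. To see this, note that a quadratic contraction with nonzero symbol has no trace within a factor. If it has a derivative index, integrating that derivative by parts creates such a trace.

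**Lemma 4.** *Let $D$ be one plus the number of $P_\alpha$ of order at most $n$. Then $\dim\mathcal H_{n+1}\le D$.*

*Proof.* Let $P$ be a complete contraction of type $(d,m)$ with $d\geq 2$ and $m\le n$. In dimension $n$, some expression $P-\sum c_\alpha P_\alpha-\operatorname{div}\xi$ of that type has zero symbol. The value of this symbol at $(k_i,\eta_i\otimes\eta_i)$ is a polynomial, independent of the dimension, in the inner products of the $2d$ vectors $k_i,\eta_i$.

Since $2d\le n$, every complex symmetric $2d\times2d$ matrix is a Gram matrix in $\mathbb C^n$. So the symbol also vanishes in dimension $n+1$. Hence (7) holds there for scalars of order at most $n$. ∎

For $4\le2d\le n$, define the Lovelock invariant
$$\Lambda_d=\delta^{a_1b_1\cdots a_db_d}_{u_1v_1\cdots u_dv_d}\,W_{a_1b_1}{}^{u_1v_1}\cdots W_{a_db_d}{}^{u_dv_d},$$
where $\delta$ is the generalized Kronecker delta. Its symbol is a nonzero multiple of the Gram determinant of $k_1,\eta_1,\dots,k_d,\eta_d$. This vanishes when $K=0$. It does not vanish identically: take $k_i\cdot\eta_j=0$ and $k_i\cdot k_j=\eta_i\cdot\eta_j=1-\delta_{ij}$. Thus for $d\ge 3$ **the symbol of $\Lambda_d$ spans the exceptional space in Lemma 2.**

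We have $\Lambda_2=4|W|^2$. By [A, §4.3], at Einstein metrics
$$\mathrm{Pf}=(-1)^{n/2}(n-1)!!+\sum_{d=2}^{n/2}\kappa_d\Lambda_d,\qquad\kappa_d\ne0.\tag{8}$$

## 4. Asymptotics and deformations

Call a collar metric $b=x^{-2}(dx^2+\beta_x)$ *even* if $\beta_x$ is smooth in $x^2$. For such a metric, natural scalars and the normal components $x^{-1}dx(\xi)$ of natural vector fields are smooth in $x^2$. Also, $W$ and $\Omega$ are $O(x^2)$; see the formulas in [A, §3]. Estimates refer to pointwise norms and hold for all covariant derivatives.

A PE metric has the form $g=b+O(x^{N-1}\log x)$ with $b$ even [FG, CDLS]. So a contraction $T$ with at least two factors $\nabla^jW$ or $\nabla^j\Omega$ satisfies
$$T(b)=O(x^4),\qquad T(g)-T(b)=o(x^N).\tag{9}$$
By Section 3, a natural vector field $\xi$ is, at Einstein metrics, a combination of such contractions. The divergence theorem gives
$$\int_{x>\varepsilon}\operatorname{div}\xi\,dv=\varepsilon^{1-N}f(\varepsilon^2)+o(1)$$
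with $f$ smooth. Hence ${}^R\!\!\int P$ in dimension $n$, and $\operatorname{Res}P$ in dimension $n+1$, depend only on the $\sim$-class of $P$.

For the rest of this section and the next, the dimension is $n$. Following the construction in [C1], put
$$\Pi=\prod_{j=2}^{n/2-1}\Big(1+\frac{\Delta}{2j(n-1-2j)}\Big).$$
If $f$ is smooth in $x^2$, then $\Delta_b(x^{2j}f)=-2j(n-1-2j)x^{2j}f+O(x^{2j+2})$. So if $P$ is a combination of Weyl contractions with at least two factors, then $\Pi P(b)=O(x^n)$. By (9), and since $\Pi P\sim P$,
$$ {}^R\!\!\int P=\int_X\Pi P\,dv,\tag{10}$$
and the right side converges absolutely.

Let $g_0=x^{-2}(dx^2+dy^2)$ be the hyperbolic metric on the half-space, and put $q=n/2-1$. The equation
$$\phi''-\frac{n-2}{x}\phi'-\phi=0\tag{11}$$
has a solution $\phi=e^{-x}\theta(x)$, where $\theta$ is the monic reverse Bessel polynomial of degree $q$.

Let $p\in\mathbb R^{n-1}\setminus0$, let $\omega=|p|$, and let $\gamma$ be as in (4). The *plane wave*
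$$h_{p,\gamma}=x^{-2}\phi(\omega x)e^{ip\cdot y}\gamma$$
solves the linearized Einstein equation at $g_0$, which for such tensors reduces to (11). A *wave packet* is an integral $\int h_{p,\gamma(p)}\,dp$, where $\gamma(p)$ is smooth and compactly supported in $\mathbb R^{n-1}\setminus0$. Real and imaginary parts of wave packets are wave packets.

For a Weyl contraction $T$ with $d$ factors, define $T[h_1,\dots,h_d]$ as follows. Replace the $d$ copies of $W$ by the linearizations $\dot W(h_i)$ at $g_0$, and sum over all $d!$ assignments.

**Lemma 5.** *Fix real wave packets $h_1,\dots,h_d$ and finitely many Weyl contractions. There is a family $g_s$ of PE metrics on the ball through $g_0$, defined for small $s\in\mathbb R^d$, for which these contractions satisfy the following.*

(a) *$\partial_{s_1}\cdots\partial_{s_d}T(g_s)|_{s=0}$ equals $T[h_1,\dots,h_d]$ if $T$ has $d$ factors, and is zero if $T$ has more.*

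(b) *If $P$ is a scalar with at least two factors, then $s\mapsto\Pi P(g_s)\,dv_{g_s}$ is smooth with values in $L^1$.*

*Proof.* This is the Graham–Lee construction [GL] with parameters. Identify the half-space with the ball, and let $r$ be the special defining function of the round metric, extended positively to the interior. Let $C^{\ell,\alpha}_\mu=r^\mu C^{\ell,\alpha}$ be the intrinsic weighted Hölder spaces, with $\ell$ large.

For $0<\mu<n-1$, the following operators of $g_0$ are isomorphisms $C^{\ell,\alpha}_\mu\to C^{\ell-2,\alpha}_\mu$ [L]: the shifted Lichnerowicz Laplacian $\Delta_L+2(n-1)$ on symmetric tensors, and $\nabla^*\nabla+n-1$ on one-forms.

Each $x^2h_i$ is Schwartz on the closed half-space. So $r^2h_i$ is smooth on the closed ball, and it is tangential at the boundary. Add $\sum s_i\,r^2h_i|_{r=0}$ to the round metric. Let $\beta_{s,r}$ be the Fefferman–Graham expansion of the result through order $r^{n-2}$. With $\zeta$ a cutoff equal to $1$ near the boundary, set
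$$b_s=g_0+\zeta\,r^{-2}(\beta_{s,r}-\beta_{0,r}).$$
This is a smooth family of even metrics, Einstein modulo $O(r^{n-1})$.

Let $B_b=\delta_b+\frac12d\operatorname{tr}_b$ be the Bianchi operator, and consider
$$\mathrm{Ric}_g+(n-1)g+\delta_g^*B_{b_s}(g)=0.$$
The linearization in $g$ at $s=0$, $g=g_0$ is $\frac12(\Delta_L+2(n-1))$. Take $\mu=n-\frac32>2$. The implicit function theorem gives solutions $g_s=b_s+u_s$, with $u_0=0$ and $s\mapsto u_s\in C^{\ell,\alpha}_\mu$ smooth. As in [GL], the Bianchi identity and the maximum principle show that the decaying one-form $B_{b_s}(g_s)$ vanishes. So $g_s$ is PE.

The tensor $w=\partial_{s_i}g_s|_0-h_i$ lies in $C^{\ell,\alpha}_1$ and solves the linearized Einstein equation. Since $2B_{g_0}\delta^*=\nabla^*\nabla+n-1$, there is $\xi\in C^{\ell+1,\alpha}_1$ with $B_{g_0}(w-\delta^*\xi)=0$. Then $\Delta_L+2(n-1)$ kills $w-\delta^*\xi$, so $w=\delta^*\xi$. As $W(g_0)=0$, we get $\dot W(w)=0$. Part (a) follows from the Leibniz rule.

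For (b), $r^{-n}\Pi P(b_s)$ is smooth up to the boundary, jointly in $s$. Expand $\Pi P(g_s)-\Pi P(b_s)$ as a telescoping sum. Each term has a difference factor that is smooth in $s$ with values in $r^\mu L^\infty$, and another Weyl factor that is smooth in $s$ with values in $r^2L^\infty$. Since $\mu+2>n$, part (b) follows. ∎

## 5. Proof of Theorem A

By an *operator* of order at most $m$ we mean a linear combination $L(h_1,\dots,h_d)$ of contractions of $\nabla^{j_1}h_1\otimes\dots\otimes\nabla^{j_d}h_d$ on hyperbolic space, with $\sum j_i\le m$. Its symbol $\sigma_L$ is obtained from the terms of order $m$ by substituting $k_i^{\otimes j}\otimes\gamma_i$ for $\nabla^jh_i$. For $L=T[\,\cdot\,]$, the values of $\sigma_L$ are those of the symbol of $T$.

Evaluate $L$ on plane waves, and put $k_i=(-\omega_i,ip_i)$ and $E=\sum\omega_i$. The orthonormal frame $x\partial_x,x\partial_y$ has constant connection coefficients. So in this frame
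$$L=e^{i(\sum p_i)\cdot y-Ex}\sum_{j=0}^Ja_jx^j,\qquad J=m+dq,\qquad a_J=(\omega_1\cdots\omega_d)^q\,\sigma_L.\tag{12}$$
Each $a_j$ is multilinear in the $\gamma_i$ and is a homogeneous polynomial of degree $j$ in the $k_i$.

For scalar $L$ and $\sum p_i=0$, define
$$\Phi_L=\text{the constant term as }\varepsilon\to0\text{ of }\int_\varepsilon^\infty L\,x^{-n}\,dx.$$
Call $L$ *pole-free* if $\Phi_L$ agrees with a polynomial in $(p_i,\omega_i,\gamma_i)$. The divergence of a vector-valued operator is pole-free, because its $\Phi$ is, up to sign, the $x^{n-1}$ Taylor coefficient of the normal component.

**Lemma 6.**

(a) *Let $T$ be a combination of Weyl contractions with $d$ factors. If $T[\,\cdot\,]$ vanishes on all plane waves, then the highest-order part of $T$ has zero symbol.*

(b) *Let $d\ge3$ and $m\ge2d-2$, and let $L$ be pole-free. Suppose that, when $K=0$, the symbol $\sigma_L$ depends only on the classes of the $\gamma_i$ in $U_{k_i}$. Then $\sigma_L=0$ whenever $k_i\in\mathcal N\setminus0$, $\gamma_i\in U_{k_i}$ and $K=0$.*

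*Proof.* We first claim that a polynomial identity in $(p_i,\omega_i,\gamma_i)$, valid for plane waves, holds for all complex data satisfying (4) and $\omega_i^2=p_i\cdot p_i\ne0$. If $d\ge3$, the same is true under the constraint $\sum p_i=0$.

Write $\gamma_i$ as $(p_i\cdot p_i)^2$ times the orthogonal projection of an arbitrary constant tensor onto the space (4). This expression is polynomial in $p_i$, so it suffices to treat identities in $(p_i,\omega_i)$.

Let $\mathcal A$ be the polynomial ring of the linear space of allowed $(p_i)$. The $p_i\cdot p_i$ are pairwise non-proportional irreducible elements of $\mathcal A$, since $n-1\ge3$. So they are independent modulo squares, and $\mathcal A[\omega_1,\dots,\omega_d]/(\omega_i^2-p_i\cdot p_i)$ is a domain, integral over $\mathcal A$. Each nonzero element of this domain has a nonzero multiple in $\mathcal A$. It therefore cannot vanish for all real $p_i$ with $\omega_i=|p_i|$. This proves the claim.

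Any finite set of nonzero vectors can be rotated so that all first components are nonzero. By equivariance and (4), it is enough to prove that the symbols vanish on the complex data above. Part (a) now follows from (12).

For (b), note that $J\ge n$. Integrating (12) gives
$$\Phi_L=\sum_{j=n}^J(j-n)!\,a_jE^{n-1-j}+A+B\log E,$$
where $A$ and $B$ are polynomials, homogeneous of degree $n-1$ in the $k_i$. Since $\Phi_L$ is a polynomial, rescaling all the $p_i$ shows that $B$ vanishes on real data. Multiplying by $E^{J-n+1}$ then shows that $a_J$ equals $E$ times a polynomial on real data. By the claim, this also holds on complex data. There we may set $E=0$, and (12) gives $\sigma_L=0$. ∎

**Proposition 7.** *Let $P'$ be a nontrivial combination of those $P_\alpha$ that have exactly $d\ge3$ factors. Then $P'[\,\cdot\,]$ is not pole-free.*

*Proof.* Suppose it is. Let $m$ be the highest order in $P'$, and let $\sigma$ be the symbol of that part. By the choice of the $P_\alpha$, $\sigma\notin KM_d$. By Lemmas 6(b) and 2, $m=2d\le n$ and $\sigma$ is a nonzero multiple of the symbol of $\Lambda_d$. Since $m=2d$, no derivatives of $W$ occur in $P'$. So $P'$ is a nonzero multiple of $\Lambda_d$.

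For a solution $h$ of the linearized Einstein equation at $g_0$,
$$\dot W(h)_{ab}{}^{uv}=-2\nabla_{[a}\nabla^{[u}h_{b]}{}^{v]}+2\delta_{[a}^{[u}h_{b]}{}^{v]},\qquad\nabla_{[c}\dot W(h)_{ab]}{}^{uv}=0.$$
Insert the first identity for $h_1$ into $\Lambda_d[h_1,\dots,h_d]$. By the second identity, the two-derivative term contributes a divergence. Hence
$$\Lambda_d[h_1,\dots,h_d]=\text{divergence}+2(n-2d+1)\,d!\,L,$$
where
$$L=\delta^{b\,a_2b_2\cdots a_db_d}_{v\,u_2v_2\cdots u_dv_d}\,(h_1)_b{}^v\prod_{i=2}^d\dot W(h_i)_{a_ib_i}{}^{u_iv_i}.$$
So $L$ is pole-free, of order $2d-2$.

When $K=0$, antisymmetry shows that $\sigma_L$ is unchanged by adding an element of $k_i\odot V$ to $\gamma_i$. At $\gamma_i=\eta_i\otimes\eta_i$, the symbol is a nonzero multiple of the Gram determinant of $k_2,\dots,k_d,\eta_1,\dots,\eta_d$. By Lemma 6(b), this determinant vanishes whenever $K=0$.

We construct data for which it does not. With indices modulo $d$, put $C_{ij}=\delta_{j,i+1}-\delta_{j,i+2}$. Choose these $2d-1$ vectors in $\mathbb C^n$ with
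$$k_i\cdot k_j=0,\qquad k_i\cdot\eta_j=C_{ij},\qquad\eta_i\cdot\eta_j=1-\delta_{ij},$$
and set $k_1=-k_2-\dots-k_d$. The columns of $C$ sum to zero, so the same formulas hold for $k_1$. Since $d\ge3$, we have $C_{ii}=0$, and no row of $C$ is zero. Thus the data are admissible.

Rows $2,\dots,d$ of $C$ are independent, with common kernel spanned by $(1,\dots,1)$. On this vector the form $(\eta_i\cdot\eta_j)$ takes the value $d(d-1)\ne0$. So the Gram matrix is nondegenerate, a contradiction. ∎

**Lemma 8.** *For $L=(\Pi|W|^2)[\,\cdot\,,\cdot\,]$, the function $\Phi_L$ is not identically zero.*

*Proof.* The Taylor coefficients of $\phi$ satisfy $j(j-n+1)\phi_j=\phi_{j-2}$. So the odd coefficients below $\phi_{n-1}$ vanish. We have $\phi_{n-1}\ne0$, since otherwise $e^{-x}\theta(x)$ would be even. Also $\phi_0=(2q-1)!!\ne0$.

Take $h_1=h_{p,\gamma}$ and $h_2=\overline{h_1}$, with $|p|=1$ and $\gamma$ real of norm one. Put $u=\phi(x)e^{ip\cdot y}$ and $\psi=\phi'/x$. By conformal invariance of $W$ and (11), in the orthonormal frame
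$$\dot W(h_1)=-\tfrac12x^2\,(\partial^2u-x^{-1}u_x\,\delta)\owedge\gamma.$$
Its squared Hermitian norm is
$$\begin{aligned}f&=x^4\big[(\phi''-\psi)^2+2\phi'^2+(\phi+\psi)^2+(n-4)\psi^2\big]\\&=x^4\big[2\phi^2+2\phi'^2+2(n-2)\phi\psi+(n-2)(n-3)\psi^2\big],\end{aligned}$$
and $L=2\Pi f$.

For functions $v(x)$ we have $x^{-n}\Delta v=(x^{2-n}v')'$. The function $f$ has no $x^{n-1}$ Taylor term, and hence neither does any $\Delta^jf$. So $\Pi$ does not change the finite part of the integral.

Using (11), one checks that $x^{-n}f$ is the derivative of
$$2x^{4-n}\phi\phi'+x^{3-n}\big((n-3)\phi'^2-\phi^2\big)-(n-3)x^{2-n}\phi\phi'.$$
Only the last summand has a constant term at $x=0$. We obtain $\Phi_L=2(n-1)(n-3)\phi_0\phi_{n-1}\ne0$. ∎

**Proposition 9.** *If ${}^R\!\!\int\sum c_\alpha P_\alpha=0$ for all PE metrics on the ball, then all $c_\alpha$ vanish.*

*Proof.* Otherwise, let $P'$ be the part of the sum with the least number $d$ of factors, and put $L=(\Pi P')[\,\cdot\,]$. By (10) and Lemma 5,
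$$\int L(h_1,\dots,h_d)\,dv_{g_0}=0$$
for real wave packets, and hence for complex ones by multilinearity.

This convergent integral is the constant term of the integral over $\{x>\varepsilon\}$ in the half-space. By Fourier inversion in $y$, it equals
$$(2\pi)^{n-1}\int_{\sum p_i=0}\Phi_L\big(p_i,\gamma_i(p_i)\big)\,dp_2\cdots dp_d.$$
The sections $\gamma_i(p)$ are arbitrary, so $\Phi_L=0$.

For $d=2$ this contradicts Lemma 8. For $d\ge3$, the difference $L-P'[\,\cdot\,]$ is a divergence, so $P'[\,\cdot\,]$ is pole-free. This contradicts Proposition 7. ∎

*Proof of Theorem A.* Statement 2 implies statement 3 by (1) and Section 4, and statement 3 implies statement 1.

Assume statement 1. By (7) and (8), $P-c\,\mathrm{Pf}\sim\sum c_\alpha P_\alpha$ for some $c$. By (1), the renormalized integral of this sum is constant on PE metrics on the ball. It vanishes at $g_0$, so Proposition 9 gives statement 2. If ${}^R\!\!\int P$ vanishes identically, then (1) forces $c=0$. ∎

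Natural divergences and the $P_\alpha$ vanish at $g_0$. So Proposition 9 also shows that $1$ and the $P_\alpha$ are linearly independent modulo $\sim$. In particular,
$$\dim\mathcal H_n=D.\tag{13}$$

## 6. Proofs of Theorems B and C

We use the following facts from [FG, BEG], which are summarized in [C1, §2]. An $n$-dimensional metric has an ambient metric
$$\tilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,$$
with Ricci tensor $O(\rho^{n/2-1})$ and scalar curvature $O(\rho^{n/2})$. A natural scalar of $\tilde g$ that is homogeneous of order $n$ restricts at $t=1$, $\rho=0$ to a conformal invariant. Every conformal invariant arises in this way.

Contractions with at least two curvature factors suffice. Modulo these, a contraction with one factor is a multiple of $\tilde\Delta^{n/2-1}\widetilde{\mathrm{Scal}}$, which vanishes at $\rho=0$.

**The cone.** For any metric $g$, the cone $\hat g=-d\tau^2+\tau^2g$ has curvature $\tau^2\Omega$. Let $E_a$ be a $g$-orthonormal frame, and put $e_0=\partial_\tau$ and $e_a=\tau^{-1}E_a$. This frame is parallel along $e_0$, and
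$$\hat\nabla_{e_a}e_0=\tau^{-1}e_a,\qquad\hat\nabla_{e_a}e_b=\tau^{-2}\nabla_{E_a}E_b+\tau^{-1}\delta_{ab}e_0.$$
By induction, the components of $\tau^{j+2}\hat\nabla^j\widehat{\mathrm{Rm}}$ are natural linear expressions in the $\nabla^i\Omega$ with $i\le j$. The term $\nabla^j\Omega$ occurs only in the purely tangential component, with coefficient one.

Let $P$ be a complete contraction of type $(d,m)$, and let $\tilde P$ be the same contraction with $\mathrm{Rm}$ in place of $W$. It follows that
$$\tilde P(\hat g)=\tau^{-m}P^\sharp(g).\tag{14}$$
Here $P^\sharp$ is the same contraction of $\Omega$, plus contractions of lower order with $d$ factors $\nabla^j\Omega$.

**Step 1: the map $\mathbb R\oplus\mathcal C_n\to\mathcal H_n$ is onto.** An Einstein $n$-metric has the Ricci-flat ambient metric $dz^2-d\tau^2+\tau^2g$, where $z=t(1+\rho/2)$ and $\tau=t(1-\rho/2)$. For functions $f$ on the base,
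$$\tilde\Delta(\tau^{-j}f)=\tau^{-j-2}\big(\Delta+j(n-1-j)\big)f.$$
For $P_\alpha$ of order $m\le n$, let $I_\alpha$ be the conformal invariant defined by $\tilde\Delta^{(n-m)/2}\tilde P_\alpha$, as in [C1]. By (14),
$$I_\alpha\sim\Big(\prod_{j=m,m+2,\dots,n-2}j(n-1-j)\Big)P_\alpha^\sharp.$$
The constant is nonzero. Also, $P_\alpha^\sharp$ is equivalent to $P_\alpha$ plus a combination of $P_\beta$ of lower order. By induction on $m$, every $P_\alpha$ of order at most $n$ is in the image. By (8), so is $1$. Hence
$$\dim\mathcal H_n\le1+\dim\mathcal C_n.\tag{15}$$

**Step 2: every $\int_{\partial X}I$ is a residue.** Let $I$ be defined by a combination $\tilde P$ of ambient contractions of order $n$ with at least two factors. Let $g$ be PE in dimension $n+1$. Let $b$ be the even metric obtained by keeping the non-logarithmic terms of its expansion through $x^n$.

Under $\tau=xt$ and $\rho=-x^2/2$, the cone over $b$ is an ambient metric for the boundary metric [FG, Ch. 4]. By homogeneity in $t$ and (14), $P^\sharp(b)=x^nI+O(x^{n+2})$. By (9), $P^\sharp(g)=x^nI+o(x^{n+1})$. Therefore $\operatorname{Res}P^\sharp=\int_{\partial X}I$.

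**Step 3: the map $(c,I)\mapsto c\operatorname{Res}1+\int_{\partial X}I$ is injective on $\mathbb R\oplus\mathcal C_n$.** Suppose this functional vanishes on all PE $(n+1)$-manifolds. For hyperbolic space, $I$ vanishes on the boundary. There $\operatorname{Res}1$ is $\operatorname{vol}(S^n)$ times the $r^n$ coefficient of $(1-r^2/4)^n$, which is nonzero. So $c=0$.

Every metric near the round one is the conformal infinity of a PE metric [GL, L]. So $\int_{S^n}I=0$ for all such metrics. The Euler–Lagrange tensor of $I$ then vanishes on an open set of jets, and hence identically. Thus the integral of $I$ over any closed manifold is independent of the metric.

By Gilkey's theorem [G], a scalar with this property is a multiple of $\mathrm{Pf}$ plus a natural divergence. Evaluating on the round sphere shows that the multiple is zero.

**Conclusion.** Steps 2 and 3, Lemma 4, (13) and (15) give
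$$1+\dim\mathcal C_n\le\dim\operatorname{Res}(\mathcal H_{n+1})\le\dim\mathcal H_{n+1}\le D=\dim\mathcal H_n\le1+\dim\mathcal C_n.$$
So equality holds throughout. Thus $\operatorname{Res}$ is injective on $\mathcal H_{n+1}$, and its image consists exactly of the functionals in Step 3. This is Theorem C.

Likewise, the surjection in Step 1 is an isomorphism. The formula in Theorem B follows from (1). Any such formula implies $P\sim c\,\mathrm{Pf}+I$ by Theorem A, which gives uniqueness. ∎

The proof also shows that the $I_\alpha$ form a basis of $\mathcal C_n$.

## 7. Proof of Theorem D

Let
$$\mathsf G=\mathrm{Ric}-\tfrac12\big(\mathrm{Scal}+(n-1)(n-2)\big)g.$$
Up to sign, this is the Euler–Lagrange tensor of $\mathrm{Scal}+(n-1)(n-2)$, and it vanishes exactly at Einstein metrics. At such a metric, its linearization $\mathsf G'$ is formally self-adjoint, kills Lie derivatives of $g$, and has principal symbol $G$.

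For arbitrary metrics, the identities used to derive (7) hold up to terms containing a factor $\nabla^j\mathsf G$. Integrating these terms by parts gives, at all metrics,
$$P=c_0+\sum c_\alpha P_\alpha+\langle T,\mathsf G\rangle+\operatorname{div}\xi,$$
with $T$ a natural symmetric tensor.

Both $\mathrm{Pf}$ and $\mathrm{Scal}+(n-1)(n-2)$ satisfy the hypothesis of the theorem. The latter equals $-2(n-1)$ at Einstein metrics. By (8), after subtracting multiples of these two scalars we may assume that $c_0$ and the coefficient of $|W|^2$ vanish. It remains to show that all $c_\alpha$ vanish.

Suppose not, and let $P'$ be the part with the least number $d\ge3$ of factors. Let $\mathcal E$ be the Euler–Lagrange tensor of $\sum c_\alpha P_\alpha$. At Einstein metrics it is a combination of Weyl contractions with at least $d-1$ factors, and the hypothesis reads
$$\mathcal E+\mathsf G'(T)=0.\tag{16}$$
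Below, a subscript $e$ denotes the part with exactly $e$ factors.

*We may assume that all terms of $T$ in (16) have at least $d-1$ factors.* Suppose the least number of factors is $e<d-1$, and let $t$ be the symbol of the highest-order part of $T_e$.

- If $e=0$, then $T_0=ag$. Since $\mathsf G'(g)=-\frac12(n-1)(n-2)g$, evaluating (16) at $g_0$ gives $a=0$.
- If $e=1$, then $t=0$ by Section 3.
- If $e\ge2$, differentiate (16) $e$ times along the family of Lemma 5. This gives $\mathsf G'(T_e[h_1,\dots,h_e])=0$ for wave packets, and hence for plane waves. By Lemma 6(a), $G(K)t=0$. By Lemma 3, $t=K\odot\xi'$, and $\xi'$ is invariant because it is unique. So $t$ is the symbol of the Lie derivative of $g$ along a natural vector field. Subtracting this Lie derivative from $T$ preserves (16).

In each case the leading part of $T$ vanishes or, by the reduction principle, can be replaced by terms of later type. The process terminates, which proves the claim.

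Now differentiate (16) $d-1$ times. On plane waves we get
$$\mathcal E_{d-1}[h_2,\dots,h_d]=-\mathsf G'\big(T_{d-1}[h_2,\dots,h_d]\big).$$
The integrations by parts that define $\mathcal E$ show that
$$P'[h_1,\dots,h_d]=\big\langle\mathcal E_{d-1}[h_2,\dots,h_d],h_1\big\rangle+\text{divergence}.$$
Since $\mathsf G'$ is formally self-adjoint and $\mathsf G'(h_1)=0$, the right side is the divergence of a vector-valued operator. So $P'[\,\cdot\,]$ is pole-free, contradicting Proposition 7. This proves $P\sim a+c\,\mathrm{Pf}$.

If $P=I$ is a conformal invariant, it vanishes at $g_0$. By (8),
$$I\sim c\big(\mathrm{Pf}-(-1)^{n/2}(n-1)!!\big).\tag{17}$$
By Theorem B, $c$ determines the class of $I$ in $\mathcal C_n$. So these classes form a space of dimension at most one, and $c\ne0$ unless the class is zero. Taking the renormalized integral of (17) gives the formula in the theorem.

Finally, $I_Q$ exists by [Al]. By [GH], its Euler–Lagrange tensor is a nonzero multiple of the Fefferman–Graham obstruction tensor. That tensor vanishes at Einstein metrics but not identically. So $I_Q$ is a nonzero element of this space. ∎
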